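\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Xirr}{X^{\mathrm{irr}}(M)}

\begin{document}

\title[Torsions of the figure-eight knot]{Adjoint Reidemeister torsions of the figure-eight knot from an elliptic differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the vanishing identity of Gang, Kim, and Yoon for the adjoint Reidemeister torsions of the figure-eight knot exterior, valid for every slope. The inverse torsions are residues obtained from a single holomorphic 1-form, which is pulled back from an elliptic curve, so they add up to zero. The only computation specific to the knot is one trace identity, and it does not involve the slope.
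\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The 3D-3D correspondence expresses certain twisted indices as sums of powers of adjoint Reidemeister torsions. From the index of genus zero, Gang, Kim, and Yoon were led to the following prediction.

\begin{conjecture}[\cite{GKY}] \label{conj}
Let $M$ be a compact 3-manifold with torus boundary and hyperbolic interior, and assume that the variety $\Xirr$ of irreducible $\mathrm{SL}_2(\Cbb)$-characters has pure dimension 1. If $\gamma$ is a slope and $\tr_\gamma:\Xirr\to\Cbb$ is its trace function, then the numbers $1/\Tor(M;\g_\rho,\gamma)$ add up to zero over a generic fiber of $\tr_\gamma$.
\end{conjecture}

The main theorem of \cite{GKY} confirms this for the figure-eight knot and all slopes. Its proof derives the A-polynomial from the Riley polynomial and rewrites the torsion as the Jacobian of two Laurent polynomials. It then checks the non-degeneracy and Newton polygon conditions of Khovanskii's residue theorem in several variables. The result was extended to hyperbolic twist knots by Yoon \cite{Yoon1}, who eliminates a variable in order to apply Jacobi's residue theorem, and to hyperbolic once-punctured torus bundles of tunnel number one by Tran and Yamaguchi \cite{TY}. Both extensions also rest on a Jacobian formula, built from an explicit expression for the eigenvalue of $\gamma$. For the meridian, the identity is known for all hyperbolic two-bridge knots \cite{Yoon2}.

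In this paper, we reprove the theorem of \cite{GKY} without computing anything that depends on $\gamma$. Let $e$ and $l$ be the eigenvalues of $\gamma$ and of the longitude $\lambda$ on a common eigenvector. Then
\[
\frac{d\log e}{\Tor(M;\g_\rho,\gamma)}=\frac{d\log l}{\Tor(M;\g_\rho,\lambda)}=\frac{dl}{\sqrt{l(l+4)(4l+1)}}.
\]
The last expression is an elliptic differential of the first kind. It has no poles, so the residue theorem on a compact Riemann surface gives the identity. We need no Riley polynomial, A-polynomial, elimination, or Newton polygon, and we never compute the eigenvalue of the meridian.

The ingredients are not new. The two torsion formulas in Section \ref{sec:torsion} and the identity $\Tor(M;\g_\rho,\lambda)^2=4\tr\rho(\lambda)+17$ go back to Porti \cite{Porti}, with signs determined by Dubois \cite{Dubois}; the same two formulas are the starting point of \cite{TY}. We include short proofs of all three. The torsion is regarded as a differential form in \cite{FK,Marche,Benard}, among others. The closest of these to our argument is the work of B\'enard \cite{Benard}, who studies the zeros and poles of this form and treats the figure-eight knot as an example. The idea of reading the sum as a sum of residues is that of \cite{GKY}. Our contribution is to observe that Porti's identity by itself gives the vanishing for all slopes at once.

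Section \ref{sec:torsion} reviews the torsion and its expression through the monodromy. Section \ref{sec:proof} contains the theorem and its proof. Section \ref{sec:further} comments on other manifolds.

\section{The Reidemeister torsion from the monodromy} \label{sec:torsion}

From now on, $M$ is the exterior of the figure-eight knot and $\g=\mathfrak{sl}_2(\Cbb)$. We write $\g_\rho$ for $\g$ with the adjoint action of a representation $\rho$.

\subsection{Definitions}

\subsubsection{Torsion with respect to a slope}

A \emph{slope} $\gamma$ is an oriented essential simple closed curve in $\partial M$. We only need irreducible representations $\rho:\pi_1(M)\to\mathrm{SL}_2(\Cbb)$ for which $\rho(\pi_1(\partial M))$ is diagonal and not central. The vectors of $\g_\rho$ fixed by $\pi_1(\partial M)$ are then the multiples of $v=\diag(1,-1)$. If $H_1(M;\g_\rho)$ is one-dimensional and spanned by $[v\otimes\gamma]$, then $\rho$ is \emph{$\gamma$-regular} in the sense of \cite{Porti,GKY}. In that case $\Tor(M;\g_\rho,\gamma)$ is the sign-refined torsion of the cellular complex $C_\ast(M;\g_\rho)$ with the homology basis
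\[
h_1=[v\otimes\gamma],\qquad h_2=[v\otimes\partial M].
\]
Explicitly, it is $\pm\prod_i[\partial b_{i+1}\,\widetilde h_i\,b_i/c_i]^{(-1)^{i+1}}$. Here $c_i$ is the cellular basis, $\partial b_i$ is a basis of $\partial C_i$, the cycle $\widetilde h_i$ represents $h_i$, and the bracket is the determinant of the change of basis. The sign is fixed by the homology orientation and by the dimensions of the chain and homology groups, so it does not depend on $\rho$. Multiplying $h_1$ by a scalar multiplies the torsion by the same scalar.

\subsubsection{The fibration}

The manifold $M$ fibers over the circle with fiber a one-holed torus $F$, and
\[
\pi_1(M)=\langle a,b,t \mid tat^{-1}=ab,\ tbt^{-1}=bab\rangle .
\]
Here $\pi_1(F)$ is free on $a$ and $b$, and the longitude is $\lambda=\partial F=aba^{-1}b^{-1}$.

We use the following classical facts (see \cite{Goldman} and \cite[\S 3]{Porti}). The traces $(x_1,x_2,x_3)$ of $(a,b,ab)$ identify the character variety of $F$ with $\Cbb^3$, and
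\begin{equation} \label{eqn:fricke}
\tr_\lambda=x_1^2+x_2^2+x_3^2-x_1x_2x_3-2 .
\end{equation}
A representation $\rho$ of $\pi_1(F)$ is irreducible if and only if $\tr\rho(\lambda)\neq2$. In that case $H^1(F;\g_\rho)$ is naturally the tangent space of $\Cbb^3$ at its character.

By the relation $\tr AB+\tr AB^{-1}=\tr A\tr B$, the monodromy $\phi:(a,b)\mapsto(ab,bab)$ acts on $\Cbb^3$ by
\begin{equation} \label{eqn:P}
P(x_1,x_2,x_3)=\big(x_3,\ x_2x_3-x_1,\ x_3(x_2x_3-x_1)-x_2\big).
\end{equation}
Let $J$ be the Jacobian matrix of $P$. Since $P$ is the square of the map $(x_1,x_2,x_3)\mapsto(x_2,x_3,x_2x_3-x_1)$, we have $\det J=1$. We set
\begin{equation} \label{eqn:tau}
\tau:=3-\tr J=3+x_1-x_3-2x_2x_3,
\end{equation}
and view $\tau$ as a function on $\Xirr$ by restricting characters to $\pi_1(F)$.

\subsection{A formula for an arbitrary slope}

The next lemma combines the formula for a fibered manifold with the rule for changing a slope. Its proof also gives the regularity that we need.

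\begin{lemma}[\cite{Porti,Dubois}] \label{lem:torsion}
Let $\rho_s$ be a holomorphic family of representations of $\pi_1(M)$, defined near $s=0$, with
\[
\rho_s(\gamma)=\diag(e,e^{-1}),\qquad \rho_s(\lambda)=\diag(l,l^{-1}).
\]
Suppose that $l^2-1$, $de$, $dl$, and $\tau$ are non-zero at $s=0$. Then $\rho=\rho_0$ is $\gamma$-regular and
\[
\Tor(M;\g_\rho,\gamma)=\epsilon\,\tau\,\frac{d\log e}{d\log l}\,\bigg|_{s=0},
\]
where the sign $\epsilon\in\{\pm1\}$ does not depend on $\rho$.
\end{lemma}

\begin{proof}
Pair $H_1(M;\g_\rho)$ with the cocycle $g\mapsto\frac{d}{ds}\rho_s(g)\rho(g)^{-1}|_{s=0}$ by means of the trace form. The classes $[v\otimes\gamma]$ and $[v\otimes\lambda]$ take the values
\begin{equation} \label{eqn:pairing}
2\,\frac{d\log e}{ds}\quad\text{and}\quad 2\,\frac{d\log l}{ds},
\end{equation}
so both classes are non-zero.

As $l\neq1$, the restriction of $\rho$ to $\pi_1(F)$ is irreducible. Hence the homology $H_\ast(F;\g_\rho)$ is concentrated in degree 1, and the exact sequence of the pair $(M,F)$ is the Wang sequence
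\[
0\to H_2(M;\g_\rho)\to H_1(F;\g_\rho)\xrightarrow{\,1-\phi_\ast\,}H_1(F;\g_\rho)\to H_1(M;\g_\rho)\to0,
\]
where $\phi_\ast$ is the transpose of $J^{\pm1}$. Let $\xi$ be the class of $v\otimes\partial F$ in $H_1(F;\g_\rho)$. The first map sends $[v\otimes\partial M]$ to $\pm\xi$, and the last one sends $\xi$ to $[v\otimes\lambda]\neq0$. Thus $\xi$ is a non-zero fixed vector of $\phi_\ast$. Since $\det J=1$, the eigenvalues of $\phi_\ast$ on the plane $H_1(F;\g_\rho)/\Cbb\xi$ have the form $\alpha^{\pm1}$. The determinant of $1-\phi_\ast$ on this plane is therefore
\[
(1-\alpha)(1-\alpha^{-1})=3-\tr J=\tau\neq0 .
\]
It follows that $\dim H_1(M;\g_\rho)=1$, so $\rho$ is both $\lambda$- and $\gamma$-regular.

We now apply the multiplicativity of torsion (\cite[Theorem 3.2]{Milnor}, \cite[Lemma 3.4.2]{Turaev}). Up to a sign depending only on dimensions and orientations, the torsion of $M$ is the product of the torsions of $F$, of $(M,F)$, and of the above sequence. The first two factors cancel, because $C_\ast(M,F)$ is $C_\ast(F)$ shifted by one degree. Take the bases $[v\otimes\partial M]$ and $[v\otimes\lambda]$ at the two ends of the sequence, and one basis $(\xi,\eta_1,\eta_2)$ for both middle terms. The third factor is then, up to a fixed sign,
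\[
\big[\big(\xi,(1-\phi_\ast)\eta_1,(1-\phi_\ast)\eta_2\big)/(\xi,\eta_1,\eta_2)\big]=\tau .
\]
Hence $\Tor(M;\g_\rho,\lambda)=\epsilon\tau$. Finally, \eqref{eqn:pairing} shows that $[v\otimes\gamma]=\frac{d\log e}{d\log l}[v\otimes\lambda]$, which gives the formula.
\end{proof}

\section{The vanishing identity for the figure-eight knot} \label{sec:proof}

The goal of this section is the following theorem.

\begin{theorem}[{\cite[Theorem 5.1]{GKY}}] \label{thm:main}
Let $M$ be the exterior of the figure-eight knot and let $\gamma$ be any slope. For all but finitely many $z\in\Cbb$, the fiber $\tr_\gamma^{-1}(z)\subset\Xirr$ is a finite set of $\gamma$-regular characters, and
\[
\sum_{[\rho]\in\tr_\gamma^{-1}(z)}\frac{1}{\Tor(M;\g_\rho,\gamma)}=0 .
\]
\end{theorem}

\subsection{A trace identity}

\begin{lemma} \label{lem:trace}
On $\Xirr$ we have $\tau^2=4\tr_\lambda+17$, and the function $\tr_\lambda$ has finite fibers.
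\end{lemma}

\begin{proof}
A character of $M$ restricts to a fixed point of $P$. By \eqref{eqn:P}, it satisfies $x_3=x_1$ and $x_1x_2=x_1+x_2=:u$. Then \eqref{eqn:tau} and \eqref{eqn:fricke} become
\[
\tau=3-2u,\qquad \tr_\lambda=2x_1^2+x_2^2-x_1(x_1+x_2)-2=u^2-3u-2,
\]
and the identity follows.

These equations also show that each value of $\tr_\lambda$ allows at most four points $(x_1,x_2,x_3)$. If $\rho|_{\pi_1(F)}$ is irreducible, then such a point determines it up to conjugation, and it in turn determines $\rho(t)$ up to sign by Schur's lemma.

If instead $\rho(\pi_1(F))$ preserves a line $L$, it also preserves $\rho(t)L$, which differs from $L$ because $\rho$ is irreducible. Thus $\rho|_{\pi_1(F)}=\chi\oplus\chi^{-1}$. This restriction is not central, since $\rho$ would otherwise be abelian, so $\rho(t)$ exchanges the two lines. Such a matrix $\rho(t)$ is unique up to diagonal conjugation. The two relations of $\pi_1(M)$ give $\chi(b)=\chi(a)^{-2}$ and $\chi(a)^5=1$, so there are only finitely many characters of this kind.
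\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first pass to a Riemann surface on which the eigenvalues are functions. Consider the algebraic set
\[
\big\{([\rho],e)\in\Xirr\times\Cbb^\times : e+e^{-1}=\tr\rho(\gamma)\big\},
\]
whose level set $e=\zeta$ is a copy of $\tr_\gamma^{-1}(\zeta+\zeta^{-1})$. By Lemma \ref{lem:trace}, its components are points or curves, and $\tr_\lambda$ is non-constant on each curve. Components on which $e$ is constant meet only finitely many level sets, so we discard them. Let $Y$ be the disjoint union of the smooth projective models of the remaining ones. The functions $e$, $\tau$, and
\[
l=\frac{\tr_{\gamma\lambda}-e^{-1}\tr_\lambda}{e-e^{-1}}
\]
are meromorphic on $Y$, and $l$ is the eigenvalue of $\rho(\lambda)$ on the $e$-eigenline of $\rho(\gamma)$. Since $l+l^{-1}=\tr_\lambda$ and $\tau^2=4\tr_\lambda+17$, all three functions are non-constant on each component.

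Put $w=l\tau$. The identity of Lemma \ref{lem:trace} now reads
\[
w^2=l(l+4)(4l+1).
\]
The cubic has distinct roots, so this equation defines an elliptic curve $E$, on which $dl/w$ is holomorphic everywhere, including at infinity. Its pullback
\[
\omega=\frac{d\log l}{\tau}
\]
under the holomorphic map $(l,w):Y\to E$ is therefore holomorphic on all of $Y$.

Let $S\subset Y$ be the finite set consisting of the points added by compactification, the points lying over singular points, and the zeros of $e^2-1$, $l^2-1$, $de$, $dl$, and $\tau$. Irreducible representations form a principal $\mathrm{PSL}_2(\Cbb)$-bundle over $\Xirr$, so a small disk about any point of $Y\setminus S$ lifts to a holomorphic family $\rho_s$. As $e\neq\pm1$, we may conjugate the family so that $\rho_s(\gamma)=\diag(e,e^{-1})$. The commuting matrix $\rho_s(\lambda)$ is then $\diag(l,l^{-1})$. By Lemma \ref{lem:torsion}, every point of $Y\setminus S$ is $\gamma$-regular, and there
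\[
\omega=\frac{\epsilon\,d\log e}{\Tor(M;\g_\rho,\gamma)} .
\]

Finally, let $z=\zeta+\zeta^{-1}$, where $\zeta\in\Cbb^\times$ is neither in $e(S)$ nor a value of $e$ on a discarded component. This excludes finitely many $z$. The form $\omega/(e-\zeta)$ has poles only on the finite set $e^{-1}(\zeta)\cong\tr_\gamma^{-1}(z)$, where $de\neq0$. The residue theorem on $Y$ gives
\[
0=\sum_{p\in e^{-1}(\zeta)}\operatorname{Res}_p\frac{\omega}{e-\zeta}
=\frac{\epsilon}{\zeta}\sum_{[\rho]\in\tr_\gamma^{-1}(z)}\frac{1}{\Tor(M;\g_\rho,\gamma)},
\]
which proves the theorem. \qed

\begin{remark}
Some authors use the reciprocal of our torsion. Our exponent $(-1)^{i+1}$ is that of \cite{Yoon1}. The definition displayed in \cite{GKY} has $(-1)^i$, but the theorem there is proved in the present normalization. Indeed, let $m$ be an eigenvalue of the meridian and $\sigma=m^2+m^{-2}$. The A-polynomial gives $\tr_\lambda=\sigma^2-\sigma-4$, so Lemma \ref{lem:trace} yields $\tau=\pm(2\sigma-1)$. This is the value of $\Tor(M;\g_\rho,\lambda)$ used in \cite[\S 5.2]{GKY}.
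\end{remark}

\section{Further directions} \label{sec:further}

The last step of the proof applies to any curve of generically $\gamma$-regular characters on which the form $d\log e/\Tor(M;\g_\rho,\gamma)$ extends holomorphically to the smooth projective model. The sum then vanishes on that curve by itself. This should not be expected of every component: for the knot $7_4$, the numerical computation in \cite{GKY} finds two components with opposite non-zero sums. In such cases Conjecture \ref{conj} asks that the residues at the additional poles cancel between components. B\'enard \cite{Benard} shows that poles at irreducible characters occur only at singular points of the character variety. It would be interesting to establish the cancellation at these points, and to understand how hyperbolicity controls the form at reducible characters and ideal points.

\end{document}
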